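\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ol}{\mathcal{O}}
\newcommand{\N}{\mathcal{N}_1}
\newcommand{\M}{\overline{M}}
\newcommand{\NE}{\overline{\operatorname{NE}}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\mov}{\operatorname{mov}}
\newcommand{\ev}{\operatorname{ev}}

\title[Lines and the Picard number of Fano manifolds]{Connected unions of lines and the Picard number of Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a complex Fano manifold, and $r$ the largest rank of the classes in a connected union of rational curves of anticanonical degree one. We prove that the curves in an irreducible subvariety of codimension $k$ span a subspace of $\N(X)$ of codimension at most $(r+1)k$. In particular $\rho_X\leq(r+1)\dim X$. No assumption is made on the contractions of $X$. The main step is a bend-and-break theorem relative to an arbitrary subvariety.
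\end{abstract}

\section{Introduction}
\noindent The Picard number of a complex Fano manifold $X$ of dimension $n$ is expected to be at most $9n/2$, the value attained by products of del Pezzo surfaces of degree one. This holds for $n=3$ by Mori and Mukai \cite{MM}, and for $n=4$ by Casagrande \cite{Cas24}, who later showed that a Fano $4$-fold with $\rho_X>9$ is a product \cite{Cas25}.

Two results valid in every dimension bear on this problem. Casagrande \cite{Cas12} proved that for every prime divisor $Z\subset X$, the span $\N(Z,X)$ of the curves in $Z$ has codimension at most $8$ in $\N(X)$. The generalized Mukai conjecture, recently proved by OpenAI \cite{OAI}, gives $\rho_X\leq n$ when $X$ contains no \emph{line}, that is, no rational curve of anticanonical degree one. It gives no bound once a line is present.

Here we allow both lines and subvarieties of any codimension. The union of the lines of $X$ is a proper closed subset. For each connected component $\Lambda$ of it, let $V_\Lambda\subset\N(X)$ be the span of the lines contained in $\Lambda$. Set
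$$r_X:=\max_\Lambda\dim V_\Lambda,$$
with $r_X=0$ if there are no lines.

\begin{thm}\label{main}
Let $X$ be a Fano manifold of dimension $n$, and $Z\subset X$ an irreducible subvariety of codimension $k$. Then
$$\rho_X-\dim\N(Z,X)\leq (r_X+1)\,k.$$
In particular $\rho_X\leq(r_X+1)\,n$.
\end{thm}

The first bound depends neither on $n$ nor on the number of components $\Lambda$. It is attained by $\{pt\}\times(\pr^1)^{n-k}\subset(\pr^1)^n$.

\begin{corollary}
If any two lines of $X$ that meet are numerically equivalent, then $\rho_X\leq 2n$. If $\rho_X>4n$, then some connected union of lines contains four lines with linearly independent classes.
\end{corollary}

Theorem \ref{main} falls short of an unconditional linear bound, and it does not settle the case of dimension $5$. The reason is that we do not bound $r_X$, which can equal $\rho_X$, as it does for a cubic surface. What the theorem shows is that superlinear growth of $\rho_X$ would force unbounded rank within a single connected union of lines.

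The proof also yields a statement with no hypothesis on lines. Let $\mov(X)$ be the cone of movable curves, and $\NE(Z,X)\subset\N(X)$ the closed cone generated by the curves in $Z$.

\begin{thm}\label{cone}
Let $X$ be a Fano manifold, and $Z\subset X$ an irreducible subvariety of codimension $k\geq 1$. Then
$$\mov(X)\subset\NE(Z,X)+\sum_\Gamma\R_{\geq 0}[\Gamma],$$
where $\Gamma$ ranges over the connected effective one-cycles with rational components that meet $Z$ and satisfy $-K_X\cdot\Gamma\leq k+1$.
\end{thm}

The degree bound is optimal, as $\{pt\}\times\pr^{n-k}\subset\pr^k\times\pr^{n-k}$ shows.

\medskip

We outline the argument. Consider very free curves of large degree joining a general point $x$ to $Z$. The cotangent class at $x$ is nef and big on the closure of this family in the space of stable maps. A divisor relation of Lee and Pandharipande \cite{LP} then produces a boundary divisor on which this class is still big. Counting parameters on that divisor, we find that a tail of some degree $d$ breaks off at $Z$, and that such tails reach a subvariety of dimension at least $\dim Z+d-1$ (Proposition \ref{tail}).

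We next degenerate the tails until the curve classes in this subvariety are under control (Lemma \ref{cut}). The resulting subvariety has larger dimension than $Z$, unless the tail has become a union of lines. In that case we have entered a component $\Lambda$, and a second step, chosen with class outside $V_\Lambda$, must increase the dimension.

The use of cotangent classes at a general point to produce independent curve classes is inspired by the Gromov--Witten argument of \cite{OAI}; see \cite{Li} for a statement of its output and a further application. We work with actual families instead of virtual classes, which lets us start from any $Z$ and keep track of signs. Bounding $\rho_X$ through loci of chains of rational curves is the method of \cite{BCDD,ACO}. For a divisor $Z$, curves of degree at most two meeting $Z$ are obtained in \cite{Cas12} from the Minimal Model Program.

Section \ref{prel} contains three preliminary lemmas. Theorem \ref{cone} is proved in \S\ref{break}, and Theorem \ref{main} in \S\ref{final}.

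\subsection{Notation}
We work over $\mathbb{C}$. Throughout, $X$ is a Fano manifold of dimension $n\geq 2$; both theorems are clear for $\pr^1$. Subvarieties are closed. We write $\N(X)$ for the space of real one-cycles modulo numerical equivalence. The cone $\mov(X)$ is dual to the pseudoeffective cone.

The \emph{degree} of a curve or class $\gamma$ is $\deg\gamma:=-K_X\cdot\gamma$. A rational curve through a general point of $X$, of degree below any fixed bound, is free, so it has degree at least two. We refer to \cite{Kol} for this and other standard facts on rational curves.

A \emph{rational cycle} is a nonzero effective one-cycle with rational components. Its \emph{length} is the sum of its multiplicities, and is at most its degree. We say that a subvariety $Y$ is \emph{joined to $Z$ in class $\gamma$ with length $\ell$} if every point of $Y$ lies on a connected rational cycle of class $\gamma$ and length at least $\ell$ that meets $Z$. By properness of the Chow variety, it is enough to check this on a dense subset of $Y$.

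\section{Preliminaries}\label{prel}
\noindent We will use the fact that $\mov(X)$ is generated by classes of free rational curves. Xu \cite[Theorem 1.1]{Xu} proved that every klt Fano variety has a free rational curve in its smooth locus. By the Minimal Model Program, this gives a free rational curve on each extremal ray of $\mov(X)$; see \cite[Remark 5.3]{JLR} and \cite{Wu}.

\begin{lemma}\label{free}
Let $D$ be an $\R$-divisor that is not pseudoeffective, and let $z\in X$. Then there is a morphism $f\colon\pr^1\to X$ through $z$, birational onto its image, whose class $\beta$ satisfies $D\cdot\beta<0$ and $\deg\beta>2n+2$, and such that $H^1(f^*T_X(-3))=0$.
\end{lemma}
\begin{proof}
There is a very free curve through $z$ and a general point \cite[IV.3.9]{Kol}. After composing with a double cover of $\pr^1$, all summands of the pullback of $T_X$ have degree at least two. At general points of this curve attach many free rational curves on which $D$ is negative. The resulting comb has negative intersection with $D$, and degree greater than $2n+2$.

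The pullback of $T_X$ to the comb, twisted down by three points of the handle, has no $H^1$. Hence the comb can be smoothed while keeping a marked point at $z$, and the smoothing satisfies $H^1(f^*T_X(-3))=0$. This vanishing allows the images of two further points to move independently. As $n\geq 2$, a general such smoothing is generically injective.
\end{proof}

Let $\M_{0,2}(X,\beta)$ be the space of genus zero stable maps with markings $p_0,p_1$. We denote the evaluation maps by $\ev_0,\ev_1$, and the cotangent class at $p_0$ by $\psi$. Let $\Delta_\alpha$ be the locus of maps having a node that separates $p_0$ from $p_1$, with class $\alpha$ on the side of $p_1$.

\begin{lemma}\label{psi}
Let $B\subset\ev_0^{-1}(x)$ be an irreducible subvariety whose general point is a map from $\pr^1$, birational onto its image.
\begin{enumerate}[$(a)$]
\item There are effective $\mathbb{Q}$-Cartier divisors $B_\alpha$, supported on $B\cap\Delta_\alpha$, such that for every $\R$-divisor $D$ we have on $B$
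$$(D\cdot\beta)\,\psi\equiv\ev_1^*D+\sum_\alpha(D\cdot\alpha)B_\alpha.$$
\item The class $\psi$ is nef and big on $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part $(a)$ is the relation of \cite{LP} between $\ev_1^*D$ and $\ev_0^*D$, restricted to $B$, where $\ev_0$ is constant.

For nefness, take a family of stable maps over a complete curve mapping to $B$. After a finite base change, we may keep only the component of the generic domain that contains $p_0$, marking its nodes. This does not change $\psi$. If this component is contracted, we use the nefness of $\psi$ on moduli spaces of stable pointed curves. Otherwise an ample divisor on $X$ pulls back to a nonzero nef class on the total space, of degree zero on the section $p_0$. By the Hodge index theorem this section has nonpositive self-intersection, so $\deg\psi\geq 0$.

Now let $L$ be very ample on $X$. Let $\mathcal{H}$ be the pullback to $B$ of the corresponding ample class on the Chow variety. By \cite[Lemma 2.2.2]{Pan}, the class $(L\cdot\beta)^2\psi-\mathcal{H}$ is represented on $B$ by an effective boundary divisor. By $(a)$, so is $(L\cdot\beta)\psi-\ev_1^*L$. The natural map $B\to\operatorname{Chow}(X)\times X$ is generically finite, so $\mathcal{H}+\ev_1^*L$ is big. Therefore $\psi$ is big.
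\end{proof}

The next lemma gains control of curve classes at the price of at most one dimension for each added component.

\begin{lemma}\label{cut}
Let $Y$ be an irreducible subvariety joined to $Z$ in class $\gamma$ with length $\ell$. Then there are an irreducible subvariety $W\subset Y$, integers $\ell'\geq\ell$ and $1\leq j\leq\ell'$, and classes $\gamma_1,\dotsc,\gamma_{\ell'}$ with sum $\gamma$, such that:
\begin{enumerate}[$(a)$]
\item $\dim W\geq\dim Y-(\ell'-\ell)$;
\item for general $w\in W$ there is a connected cycle $C_1+\cdots+C_{\ell'}$, where $C_i$ is an integral rational curve of class $\gamma_i$, with
$$C_1\cap Z\neq\emptyset,\qquad C_i\cap C_{i+1}\neq\emptyset\ \text{ for }i<j,\qquad w\in C_j;$$
\item $\N(W,X)\subset\N(Z,X)+\R\gamma_1+\cdots+\R\gamma_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with $W=Y$. Let $\ell'$ be the largest length with which $W$ is joined to $Z$ in class $\gamma$. Let $W_1\subsetneq W$ be the closed set of points joined to $Z$ in class $\gamma$ with length $\ell'+1$. If $W_1$ has a component of codimension one, replace $W$ by that component and repeat. The process stops with $(a)$ satisfied, and with $W_1$ empty or of codimension at least two.

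Each point of $W\smallsetminus W_1$ lies on a connecting cycle of length exactly $\ell'$. Some of its summands form a chain from $Z$ to the point. There are finitely many choices of $j$ and of the ordered classes $\gamma_i$, so one choice occurs on a dense subset of $W$. By specialization it occurs at every point of $W$, with the $C_i$ now connected rational cycles. Outside $W_1$ they must all remain integral. This proves $(b)$.

Let $V$ be the right-hand side of $(c)$, and let $C\subset W\smallsetminus W_1$ be a complete irreducible curve. There is a smooth complete curve covering $C$ over which we have a family of chains $C_1,\dotsc,C_j$, with their endpoints and points of attachment marked. Every member of each of the $j$ families is integral, so the normalized total spaces are $\pr^1$-bundles \cite[II.2.8]{Kol}. Two sections of such a bundle differ numerically by a multiple of a fiber. The first marked section maps to $Z$ and the last one onto $C$, hence $[C]\in V$.

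Finally, let $D$ be a divisor orthogonal to $V$; we show that $D_{|W}\equiv 0$. This is clear if $u:=\dim W\leq 1$. Otherwise, general complete intersection curves in $W$ avoid $W_1$. For $A$ ample and $\epsilon$ small and rational we get
$$D\cdot(A+\epsilon D)\cdot A^{u-2}\cdot W=0.$$
Thus $D\cdot A^{u-1}\cdot W=D^2\cdot A^{u-2}\cdot W=0$, and the Hodge index theorem gives $D_{|W}\equiv0$.
\end{proof}

\section{Breaking off a tail at a subvariety}\label{break}

\begin{proposition}\label{tail}
Let $Z\subsetneq X$ be an irreducible subvariety of dimension $m$. Let $D$ be an $\R$-divisor that is nef on $Z$ and not pseudoeffective on $X$. Then there are a class $\gamma$ and an irreducible subvariety $Y$ with
$$\dim Y\geq m+\deg\gamma-1,$$
such that a general point of $Y$ lies on a connected rational cycle $\Gamma$ of class $\gamma$ with the following property: some connected subcycle $\Gamma'\leq\Gamma$ meets $Z$ and has $D\cdot\Gamma'<0$.
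\end{proposition}
\begin{proof}
Apply Lemma \ref{free} at a point of $Z$, and set $e:=\deg\beta$. Mark the resulting curve so that $p_1$ maps to $Z$. At this point the stack of stable maps is smooth of dimension $e+n-1$, and $(\ev_0,\ev_1)$ is smooth. So there is an irreducible component $M$ of $\ev_1^{-1}(Z)$, of dimension $e+m-1$, on which $\ev_0$ is dominant. Its general point is a map from $\pr^1$, birational onto its image.

Let $x\in X$ be general. Let $B$ be a component of $M\cap\ev_0^{-1}(x)$, and set $b:=\dim B=e+m-1-n$. Intersecting the relation of Lemma \ref{psi} with $\psi^{b-1}$ gives
$$\sum_\alpha(D\cdot\alpha)\,(B_\alpha\cdot\psi^{b-1})=(D\cdot\beta)\,\psi^b-\ev_1^*D\cdot\psi^{b-1}<0,$$
because $D\cdot\beta<0$, $\psi$ is nef and big, and $\ev_1^*D$ is nef. Hence there are a class $\alpha$ and a prime divisor $G_x\subset B\cap\Delta_\alpha$ with
$$D\cdot\alpha<0\qquad\text{and}\qquad G_x\cdot\psi^{b-1}>0.$$
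Since $x$ is general, $G_x$ is a component of a general fiber of $\ev_0$ on an irreducible divisor $G\subset M\cap\Delta_\alpha$ that dominates $X$. We have $\dim G=e+m-2$.

\medskip

Consider a general stable map in $G$, and let $C_0$ be the component of its domain containing $p_0$. Let $q\in C_0$ be the node leading towards $p_1$, and call the tree attached at $q$ the \emph{tail}. Let $q_1,\dotsc,q_u$ be the other nodes on $C_0$. The trees attached at these carry no markings, so they have degrees $d_1,\dotsc,d_u\geq1$.

To this stable map associate its restriction to $(C_0;p_0,q,q_1,\dotsc,q_u)$, with the $q_i$ unordered. We claim that this rational map $\pi$ on $G$ is generically finite onto its image. Otherwise $G_x$ would be covered by curves along which this pointed restriction is constant. On the closures of such curves $\psi$ has degree zero, contradicting $G_x\cdot\psi^{b-1}>0$.

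Suppose that $C_0$ is contracted. Then each of the $u$ trees passes through a general point of $X$, so $d_i\geq2$ and $u\leq e/2$. The image of $\pi$ has dimension at most $n+u-1$. This gives $e+m-2\leq n+e/2-1$, contrary to $e>2n+2$.

Thus $C_0$ has degree $e_0>0$, and it is free because it passes through a general point. Let $\gamma$ be the class of the tail, and set $d:=\deg\gamma$, so that
$$e=e_0+d+\sum_i d_i.$$
Let $Y$ be the closure of the set of images of $q$, as the stable map varies in a dense open subset of $G$. Here the image of $p_0$ varies too.

We estimate the dimension of the image of $\pi$. Evaluation at one point is smooth on the stack of free maps. So the two-pointed free maps of degree $e_0$ that send $q$ to $Y$ depend on $e_0-1+\dim Y$ parameters. For such a map, the position of $q_i$ adds at most one parameter. If $d_i=1$ it adds none: $q_i$ must then map to the union of the lines of $X$, a closed set which does not contain the image of $C_0$. In both cases $q_i$ adds at most $d_i-1$ parameters. Therefore
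$$e+m-2\leq e_0-1+\dim Y+\sum_i(d_i-1)\leq e-d-1+\dim Y,$$
that is, $\dim Y\geq m+d-1$.

Let $\Gamma$ be the image cycle of the tail. It contains the image $\Gamma'$ of the subtree of class $\alpha$ carrying $p_1$. This subcycle is connected, meets $Z$, and has negative intersection with $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cone}]
There are finitely many classes $[\Gamma]$ in the statement. The cone on the right-hand side is then a sum of two closed subcones of the pointed cone $\NE(X)$, so it is closed. By duality, it suffices to show that an $\R$-divisor $D$ which is nonnegative on it is pseudoeffective.

Such a $D$ is nef on $Z$. If it were not pseudoeffective, Proposition \ref{tail} would give a connected rational cycle $\Gamma'$ meeting $Z$, with $D\cdot\Gamma'<0$ and
$$\deg\Gamma'\leq\deg\gamma\leq\dim Y-\dim Z+1\leq k+1.$$
This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{final}
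\noindent We first combine Proposition \ref{tail} with Lemma \ref{cut}.

\begin{lemma}\label{step}
Let $Z\subsetneq X$ be an irreducible subvariety, and let $V\subsetneq\N(X)$ be a subspace containing $\N(Z,X)$. Then one of the following holds.
\begin{enumerate}[$(i)$]
\item There is an irreducible subvariety $W$ whose general point is connected to $Z$ by a chain $C_1,\dotsc,C_j$ of rational curves of fixed classes, and
$$\N(W,X)\subset\N(Z,X)+\sum_{i=1}^j\R[C_i],\qquad \dim W-\dim Z\geq\max\{g,1\},$$
where $g$ is the number of the $C_i$ that are not lines.
\item There are a connected component $\Lambda$ of the union of lines and an irreducible subvariety $W\subset\Lambda$, with $\dim W=\dim Z$, such that
$$\Lambda\cap Z\neq\emptyset,\qquad V_\Lambda\not\subset V,\qquad\N(W,X)\subset\N(Z,X)+V_\Lambda.$$
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a nonzero divisor class $D$ orthogonal to $V$. After changing its sign if necessary, $D$ is not pseudoeffective. It is numerically trivial on $Z$, so Proposition \ref{tail} gives $Y$ and $\gamma$. Set $d:=\deg\gamma$.

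If $D\cdot\gamma<0$, set $\ell:=1$. Otherwise $\Gamma'\neq\Gamma$, and we set $\ell:=2$. In both cases $Y$ is joined to $Z$ in class $\gamma$ with length $\ell$. Lemma \ref{cut} gives $W$ and $\ell'$ with
$$\dim W-\dim Z\geq(d-\ell')+(\ell-1).$$
Here $d-\ell'=\sum_{i=1}^{\ell'}(\deg\gamma_i-1)\geq g$. So if $\dim W>\dim Z$, we are in case $(i)$.

Otherwise $\dim W=\dim Z$, $\ell'=d$ and $\ell=1$. Then all the curves $C_1,\dotsc,C_{\ell'}$ are lines, and $\gamma\notin V$. Being irreducible and contained in the union of the lines, $W$ lies in one connected component $\Lambda$ of that union. The connected cycle $\sum_iC_i$ also lies in $\Lambda$. Hence $\Lambda$ meets $Z$, and all the $\gamma_i$ belong to $V_\Lambda$. This gives $(ii)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Set $r:=r_X$. We prove by induction on $k$ two statements about an irreducible subvariety $Z$ of codimension $k$:
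\begin{enumerate}
\item[$(A_k)$] $\rho_X\leq\dim\N(Z,X)+(r+1)k$;
\item[$(B_k)$] if $Z$ lies in a connected component $\Lambda_0$ of the union of lines, then
$$\rho_X\leq\dim\bigl(\N(Z,X)+V_{\Lambda_0}\bigr)+(r+1)k-r.$$
\end{enumerate}
Statement $(A_0)$ is trivial, and $(B_0)$ is vacuous because lines do not cover $X$. Let $k\geq1$, and assume both statements in smaller codimension.

\medskip

We first prove $(B_k)$. Set $V:=\N(Z,X)+V_{\Lambda_0}$. If $V=\N(X)$ there is nothing to prove, so we may apply Lemma \ref{step}. Case $(ii)$ cannot occur, because the only component meeting $Z$ is $\Lambda_0$, and $V_{\Lambda_0}\subset V$.

We thus have $W$ and a chain as in $(i)$. Set $k':=\codim W$, so that $k'<k$ and $k'\leq k-g$. Divide the lines of the chain into maximal blocks of consecutive lines. Each block lies in one connected component $\Lambda$ of the union of lines. Enlarge $V$ to a subspace $V'$ by adding the classes of the $g$ curves that are not lines, and the space $V_\Lambda$ for each block. Then $\N(W,X)\subset V'$. A block at the start of the chain lies in $\Lambda_0$ and adds nothing. Every other block follows a curve that is not a line.

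If the chain ends with a line, then $\dim V'\leq\dim V+(r+1)g$. Moreover $W$ lies in the component containing the last block, so $(B_{k'})$ gives
$$\rho_X\leq\dim V'+(r+1)k'-r.$$
If the chain does not end with a line, at most $g-1$ blocks contribute. Then $\dim V'\leq\dim V+(r+1)g-r$, and $(A_{k'})$ gives
$$\rho_X\leq\dim V'+(r+1)k'.$$
In both cases $\rho_X\leq\dim V+(r+1)k-r$, which is $(B_k)$.

\medskip

To prove $(A_k)$, set $V:=\N(Z,X)$. Again we may assume $V\neq\N(X)$ and apply Lemma \ref{step}. In case $(i)$ we repeat the count above. The only change is that an initial block may now add up to $r$ dimensions, so we obtain $\rho_X\leq\dim V+(r+1)k$. In case $(ii)$ we apply $(B_k)$ to $W\subset\Lambda$, and get
$$\rho_X\leq\dim(V+V_\Lambda)+(r+1)k-r\leq\dim V+(r+1)k.$$
This proves $(A_k)$. Taking $Z$ to be a point gives $\rho_X\leq(r+1)n$.
\end{proof}

\end{document}
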